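\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ICE}{\mathrm{ICE}}
\newcommand{\curlyZ}{\mathcal{Z}}

\title{A short proof of Hall's Theorem for limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilton proved that every finitely generated subgroup of a limit group is separable and is a retract of a subgroup of finite index. We give a short proof, which consists of one ping-pong argument on a tree and one extension of a partial action. It also yields Wilton's stronger theorem on tame coverings.
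\end{abstract}

A finitely generated group is a \emph{limit group} if each of its finite subsets is mapped injectively by some homomorphism to a free group. By a theorem of O.~Kharlampovich and A.~Miasnikov \cite{KM}, every limit group embeds in an \emph{$\ICE$ group}, that is, a group built from a finitely generated free group by finitely many extensions of centralizers. Henry Wilton \cite{Wilt1} used this to carry two consequences of M.~Hall's theorem on free groups \cite{Hall} over to limit groups.

\begin{letterthm}[Wilton]\label{A}
Every finitely generated subgroup of a limit group is an intersection of subgroups of finite index.
\end{letterthm}

\begin{letterthm}[Wilton]\label{B}
Every finitely generated subgroup of a limit group is a retract of a subgroup of finite index.
\end{letterthm}

Wilton deduces both from a stronger result, the \emph{tameness} of certain covering spaces \cite[Theorem 3.8]{Wilt1}. In terms of groups it reads as follows (see subsection \ref{tame} for the translation).

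\begin{letterthm}[Wilton]\label{C}
Let $H$ be a finitely generated subgroup of an $\ICE$ group $G$, and let $\Phi\subset G\smallsetminus H$ be finite. Let $Z_1,\ldots,Z_r$ be infinite cyclic, maximal abelian subgroups of $G$ that meet $H$ trivially, no two of which are conjugate under $H$. For every sufficiently large $d$ there are a finite-index subgroup $K\supset H$ and a retraction $\rho:K\to H$ such that:
\begin{enumerate}
\item $K\cap Z_i$ has index $d$ in $Z_i$ for each $i$;
\item no two of the $Z_i$ are conjugate under $K$;
\item $K\cap\Phi=\varnothing$;
\item $\rho(K\cap Z_i)=1$ for each $i$.
\end{enumerate}
\end{letterthm}

We prove all three theorems, assuming only the embedding theorem and standard facts about free groups and actions on trees.

The original proof builds covers of graphs of spaces in several stages, following J.~R.~Stallings \cite{St}, R.~Gitik \cite{Gi1} and D.~T.~Wise \cite{Wise1}, and carries tameness through the induction. K.~Brown and O.~Kharlampovich \cite{BK} refined that construction. Theorem \ref{B} also follows from much deeper results: limit groups are virtually compact special \cite{Wise2} and locally relatively quasiconvex \cite{Da}, so \cite[Theorem 1.3]{CDW} applies.

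Our argument is shorter for three reasons. First, the inductive hypothesis is just Theorem \ref{B} together with a \emph{ping-pong property}, which says that a subgroup and high powers of suitable elements generate their free product. The control over finite covers that we need then comes from applying Theorem \ref{B} to this free product. Secondly, the one delicate point in the ping-pong, that axes leave invariant subtrees, follows from Theorem \ref{B} by a calculation in a free group. Thirdly, we replace a finite cover and a retraction by a single object, a set with two commuting actions. The retraction then needs no construction, and a partial action is completed in one step.

Several ingredients are borrowed. The induction on $\ICE$ groups, the use of acylindricity to separate axes, and the closing up of infinite orbits at a common length $d$ come from \cite{Wilt1}. The ping-pong property belongs with the combination theorems for quasiconvex subgroups in \cite{Gi2,MP}, and free products of this kind appear in \cite{BK}. Enlarging a subgroup before separating it or retracting onto it is the strategy of \cite{MM,CDW}. For ping-pong outside an invariant subtree, compare A.~Minasyan's treatment of virtually free groups \cite{Mi}. Our sets with two actions are a form of the classical homomorphisms to wreath products, which are applied to virtual retractions in \cite{Wilt2}.

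Section 1 fixes the language and illustrates it on free groups. Section 2 derives the ping-pong property from the existence of retractions. Section 3 derives the existence of retractions from the ping-pong property one level down, and completes the induction.

Throughout, $Z^d$ denotes the subgroup of index $d$ in an infinite cyclic group $Z$.

\section{Basic notions}

\subsection{Virtual retracts}

A subgroup is a \emph{virtual retract} if it is a retract of a subgroup of finite index. A group has \emph{local retractions} \cite{LR} if all its finitely generated subgroups are virtual retracts. This property passes to subgroups. Finitely generated free abelian groups have it, since each subgroup is a direct factor of one of finite index. The following lemma is well known.

\begin{lem}\label{separable}
Let $M$ be a virtual retract of a residually finite group $\Gamma$, and let $\Phi\subset\Gamma\smallsetminus M$ be finite. Then $M$ is a retract of a finite-index subgroup that is disjoint from $\Phi$.
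\end{lem}
\begin{pf}
Let $\rho:K\to M$ be a retraction with $K$ of finite index. Choose a homomorphism $q$ from $\Gamma$ to a finite group such that $q(g)\neq q(\rho(g))$ for all $g\in\Phi\cap K$. Now restrict $\rho$ to $\{k\in K: q(k)=q(\rho(k))\}$.
\end{pf}

\subsection{Bundles}

Fix a group $H$.

\begin{defn}
A \emph{$\Gamma$-bundle} is a set $\Omega$ with a free left action of $H$ and a commuting right action of the group $\Gamma$. Its \emph{sheets} are the orbits $Hx$, and its \emph{components} are the sets $Hx\Gamma$. A \emph{morphism} is a map that respects both actions.
\end{defn}

A bundle is \emph{connected} if it has one component, and \emph{finite-sheeted} if it has finitely many sheets. A morphism is injective on a union of sheets exactly when it sends them to distinct sheets.

The \emph{stabilizer} at $x\in\Omega$ is $\Gamma_x=\{g\in\Gamma: xg\in Hx\}$. The equation $xg=\sigma_x(g)x$ defines a homomorphism $\sigma_x:\Gamma_x\to H$, the \emph{holonomy} at $x$. Every homomorphism $\sigma$ from a subgroup $P\subset\Gamma$ to $H$ is the holonomy at a point of a connected bundle, namely the class of $(1,1)$ in
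\[
(H\times\Gamma)/\sim,\qquad\text{where } (h\sigma(p),g)\sim(h,pg)\text{ for }p\in P.
\]
The sheets of this bundle correspond to the cosets $Pg$. If $x$ lies in a connected bundle, and $y$ is a point of another bundle such that $\sigma_y$ extends $\sigma_x$, then $hxg\mapsto hyg$ is a well-defined morphism.

Now suppose that $H=\langle h_1,\ldots,h_s\rangle$ is a subgroup of $\Gamma$. Then $\Gamma$ is itself a bundle, under left and right multiplication. Write each $h_i$ as a word in a generating set of $\Gamma$, and let $\Sigma\subset\Gamma$ be the finite set of all prefixes of these words, including $1$ and the $h_i$.

\begin{lem}\label{criterion}
Let $\Omega$ be a finite-sheeted $\Gamma$-bundle. Suppose that $\theta:H\Sigma\to\Omega$ is $H$-equivariant and that $\theta(xa)=\theta(x)a$ whenever $x$ and $xa$ are consecutive prefixes. Then $H$ is a virtual retract of $\Gamma$.
\end{lem}
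\begin{pf}
For $\omega=\theta(1)$ we have $\omega h_i=\theta(h_i)=h_i\omega$. So $\Gamma_\omega$, which has finite index, contains $H$, and $\sigma_\omega$ is the identity on $H$.
\end{pf}

\subsection{The model case}

Hall's argument takes the following form.

\begin{cor}[\cite{Hall}]\label{Hall}
Finitely generated free groups have local retractions.
\end{cor}
\begin{pf}
Write the $h_i$ in a basis, and set $\Omega=H\Sigma$. Right multiplication by a basis element $a$ is an $H$-equivariant bijection $\Omega\cap\Omega a^{-1}\to\Omega a\cap\Omega$. The complements of these two sets have the same finite number of sheets, so it extends to an $H$-equivariant permutation of $\Omega$. These permutations make $\Omega$ a bundle, and Lemma \ref{criterion} applies with $\theta$ the identity.
\end{pf}

\subsection{Limit groups and their trees}\label{trees}

Limit groups inherit from free groups the following properties. They are torsion-free and residually finite, the centralizer of a non-trivial element is abelian, and maximal abelian subgroups are malnormal. By a \emph{cyclic centralizer} we mean an infinite cyclic, maximal abelian subgroup. It is its own normalizer, and is the centralizer of each of its non-trivial elements.

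An \emph{extension of a centralizer} of a group $B$ is an amalgam
\[
G=B*_CA,\qquad A=C\times\Z^n,\quad n\geq1,
\]
where $C$ is the centralizer in $B$ of a non-trivial element.

\begin{thm}[\cite{KM}; see also {\cite[Theorem 4.2]{CG}}]\label{KM}
A finitely generated group is a limit group if and only if it embeds in an $\ICE$ group.
\end{thm}

Suppose that $B$ is an $\ICE$ group and $C$ is cyclic, and let $T$ be the Bass--Serre tree of $G$ \cite{Se}. Each edge joins a vertex of type $B$ to a vertex of type $A$. The edges at a vertex $v$ of type $B$ have as stabilizers distinct cyclic centralizers of $G_v$, and these intersect trivially. Hence
\begin{equation}\label{acyl}
\text{no non-trivial element of $G$ fixes a segment of length $3$.}
\end{equation}
When $G$ is a free group at the bottom of the construction, we let $T$ be its Cayley tree, and (\ref{acyl}) still holds.

\begin{rem}
As usual, every $\ICE$ group can be built using only cyclic $C$. Indeed, suppose that this has been done so far, and that the next centralizer $Z$ is not cyclic. By (\ref{acyl}), a non-cyclic abelian group fixes a vertex of $T$. Descending through the construction, we find that $Z$ is conjugate to the group $A$ of some earlier step. So we may raise the rank of that $A$ instead. The later groups $C$ remain centralizers, as their generators are not conjugate into $A$.
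\end{rem}

From now on, the notation $G=B*_CA$ means that $B$ is an $\ICE$ group and $C$ is a cyclic centralizer of $B$.

Let $L\subset G$ be finitely generated. Call a subtree of $T$ \emph{$L$-cocompact} if it is $L$-invariant and has finitely many orbits of edges. Any finite set of vertices lies in such a subtree. Thus $L$ is the fundamental group of a finite graph of groups with cyclic or trivial edge groups, and it follows that \emph{the stabilizer $L_v$ of each vertex is finitely generated}. (By normal forms, a vertex group is generated by the incident edge groups and by those of its elements that are used to spell a finite generating set of $L$.)

\section{Free products}

\subsection{The ping-pong property}

Let $L$ be a finitely generated subgroup of a limit group $G$. An \emph{$L$-family} is a set $\curlyZ$ of cyclic centralizers of $G$ that consists of finitely many $L$-conjugacy classes. For $Z\in\curlyZ$ and $d\geq1$, put
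\[
Z^{(d)}=\begin{cases}Z^d&\text{if }Z\cap L=1,\\ 1&\text{otherwise,}\end{cases}
\qquad N=\langle Z^{(d)}:Z\in\curlyZ\rangle,\qquad M=LN.
\]

\begin{defn}\label{pp}
The group $G$ has the \emph{ping-pong property} if, for every such $L$ and $\curlyZ$ and all sufficiently large $d$, the group $N$ is the free product of the $Z^{(d)}$, and $N\cap L=1$.
\end{defn}

Suppose that $d$ is this large. Since cyclic centralizers are self-normalizing, $L$ permutes the non-trivial factors of $N$ freely. So
\[
M=N\rtimes L=L*Z_1^{(d)}*\cdots*Z_t^{(d)},
\]
where the $Z_i$ represent the $L$-conjugacy classes in $\curlyZ$. In particular $M$ is finitely generated, and it has a retraction onto $L$ with kernel $N$.

\begin{lem}\label{conjugators}
If $m\in M$ conjugates $Z\in\curlyZ$ to $mZm^{-1}\in\curlyZ$, then $m\in LZ^{(d)}$.
\end{lem}
\begin{pf}
After multiplying $m$ on both sides by elements of $L$, we may assume that $Z$ and $mZm^{-1}$ are among the $Z_i$. Each $Z_i$ has a finite-index subgroup in one of the displayed free factors, either $L$ or $Z_i^{(d)}$. In a free product, an element that conjugates a non-trivial element of one factor into some factor must lie in the first factor.
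\end{pf}

\subsection{Bounding overlaps}

Let $G$ be an $\ICE$ group acting on its tree $T$. We need two facts about axes. The first is standard.

\begin{lem}\label{two axes}
Let $g,h\in G$ be hyperbolic, with translation lengths $|g|$ and $|h|$. If their axes share a segment of length $|g|+|h|+3$, then $g$ and $h$ commute.
\end{lem}
\begin{pf}
We may assume that they translate the segment in the same direction. Then $gh$ and $hg$ agree on its first three edges, so $gh=hg$ by (\ref{acyl}).
\end{pf}

The second corresponds to the properness of hyperbolic loops in \cite{Wilt1}. Here a retraction reduces it to a variant of G.~Baumslag's lemma on big powers \cite{Ba}.

\begin{lem}\label{axis and subtree}
Let $L$ be a virtual retract of $G$, and let $S\subset T$ be an $L$-cocompact subtree. If $c$ is hyperbolic and $\langle c\rangle\cap L=1$, then the axis of $c$ has bounded intersection with $S$.
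\end{lem}
\begin{pf}
Let $\rho:K\to L$ be a retraction with $K$ of finite index, and suppose that $S$ contains a ray of the axis. Replacing $c$ by a non-zero power, we may assume that $c\in K$ and that $c$ moves this ray into itself. By the pigeonhole principle, there is an edge $e$ with $c^ne\in Le$ for infinitely many $n>0$. Let $z$ generate the stabilizer of $e$ in $K$. For each of these $n$ there is an integer $k_n$ such that
\[
c^nz^{-k_n}\in L.
\]
The elements $z^{k_n}$ are distinct, because $\langle c\rangle\cap L=1$. So $z\neq1$ and $|k_n|\to\infty$. Put $a=\rho(c)$ and $b=\rho(z)$. As $\rho$ is the identity on $L$, we have $c^nz^{-k_n}=a^nb^{-k_n}$, that is,
\begin{equation}\label{powers}
c^{-n}a^n=z^{-k_n}b^{k_n}.
\end{equation}
Now $a\neq c$, since $c\notin L$. Also $[c,z]\neq1$, since $c$ cannot preserve the bounded set of fixed points of $z$. Map $G$ to a finitely generated free group $F$ so that these two inequalities survive, and keep the same names for the images.

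If $x\neq1$ and $y\neq x$ are elements of $F$ then, as $|n|\to\infty$, the elements $x^{-n}y^n$ accumulate in $F\cup\partial F$ only at the two fixed points of $x$. Indeed, if $x$ and $y$ commute then $x^{-n}y^n=(x^{-1}y)^n$, and $x^{-1}y$ has the same fixed points as $x$. If they do not, then $y^n$ stays away from the fixed points of $x$, and the claim follows from the north--south dynamics of $x$.

So the left side of (\ref{powers}) accumulates at a fixed point of $c$ in $\partial F$. This forces $b\neq z$ in $F$, and then the right side shows that the same point is fixed by $z$. But non-commuting elements of $F$ have no common fixed point in $\partial F$.
\end{pf}

\subsection{Playing ping-pong}

\begin{prop}\label{ping-pong}
Let $G$ be an $\ICE$ group with local retractions. Suppose that $G$ is free, or that $G=B*_CA$ and $B$ has the ping-pong property. Then $G$ has the ping-pong property.
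\end{prop}
\begin{pf}
Let $\curlyZ$ be an $L$-family. We may assume that it is non-empty and that its members meet $L$ trivially. A member $Z$ is either hyperbolic, with an axis $X_Z$, or elliptic. An elliptic member fixes no vertex of type $A$, since $A$ is abelian and not cyclic. So it fixes no edge, and exactly one vertex, which has type $B$.

\medskip\noindent{\em Choosing a subtree.}
By Lemma \ref{two axes}, the axes of distinct members overlap in length at most some integer $R$. Let $S_0$ be an $L$-cocompact subtree that contains an edge, contains the vertex of every elliptic member, and meets every $X_Z$. By Lemma \ref{axis and subtree}, $S_0\cap X_Z$ is a finite segment. Let $I_Z$ be its closed $R$-neighbourhood in $X_Z$. Three pairwise intersecting subtrees have a common point, so $X_Z\cap X_{Z'}\subset I_Z$ whenever $Z'\neq Z$. Therefore
\[
S=S_0\cup\bigcup_Z I_Z
\]
is an $L$-cocompact subtree, $S\cap X_Z=I_Z$, and distinct axes meet only in $S$.

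Call a component of $T\smallsetminus S$ a \emph{branch}. Each axis enters two branches, and no branch meets two axes. We now define subgroups $P$, the \emph{players}, and pairwise disjoint unions of branches $D_P$, so that for all large $d$:
\begin{itemize}
\item[$(*)$] every non-trivial element of $P$ maps every midpoint of an edge that is outside $D_P$ into $D_P$.
\end{itemize}
There will be finitely many $L$-orbits of players, so we may treat them one at a time.

\medskip\noindent{\em Hyperbolic players.}
For hyperbolic $Z$, let $P=Z^d$ and let $D_P$ be the union of the two branches that meet $X_Z$. A point is outside $D_P$ exactly when its projection to $X_Z$ lies in $I_Z$. So $(*)$ holds once $d$ exceeds the length of $I_Z$.

\medskip\noindent{\em Elliptic players.}
For a vertex $v$ fixed by some member of $\curlyZ$, let $P$ be generated by the groups $Z^d$ for which $Z\in\curlyZ$ fixes $v$. Let $D_P$ be the union of the branches at $v$ that meet no axis. Let $E$ be the set of edges at $v$ that lie in $S$ or on an axis. A point $x\neq v$ is outside $D_P$ exactly when the segment $[v,x]$ begins along an edge of $E$. So for $(*)$ we must show that $wE\cap E=\varnothing$ for all $w\in P\smallsetminus1$.

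The edges that lie in $S$, or that leave $S$ along an axis, fall into finitely many $L$-orbits. An element that takes an edge at $v$ to an edge at $v$ fixes $v$. Hence $E$ consists of finitely many $L_v$-orbits. Likewise, the members of $\curlyZ$ that fix $v$ form finitely many $L_v$-conjugacy classes. These members, together with the stabilizers $G_e$ for $e\in E$, therefore form an $L_v$-family in $G_v\cong B$.

Apply the ping-pong property of $B$ to this family, and let $N'$ be the resulting free product. Then $P$ is the free product of the groups $Z^d$ that generate it, and $P\cap G_e^{(d)}=1$ for $e\in E$, because no $G_e$ belongs to $\curlyZ$. If $w\in P$ and $e,we\in E$, then Lemma \ref{conjugators} gives $w\in L_vG_e^{(d)}\cap N'=G_e^{(d)}$. So $w=1$, as required.

\medskip\noindent{\em The game.}
Let $x$ be the midpoint of an edge of $S$. Consider a product $w_1\cdots w_k$, with $k\geq1$, of non-trivial elements of players, where consecutive players are different. By $(*)$ it sends $x$ into a branch. Since $L$ preserves $S$, the product is not in $L$, and in particular it is not trivial. Thus $N$ is the free product of the players, hence of all the $Z^d$, and $N\cap L=1$.
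\end{pf}

\section{Constructing finite-sheeted bundles}

\subsection{Making bundles finite-sheeted}

The next lemma is the analogue for bundles of P.~Scott's criterion for separability \cite{Sc}.

\begin{lem}\label{finite}
Let $\Gamma$ be a residually finite group with local retractions. Let $V$ be a connected $\Gamma$-bundle with finitely generated stabilizers, and let $Y\subset V$ be a finite union of sheets. Then some morphism from $V$ to a connected, finite-sheeted bundle is injective on $Y$.
\end{lem}
\begin{pf}
Fix $x\in V$ and let the distinct sheets of $Y$ be the $Hxg_i$, so that $g_ig_j^{-1}\notin\Gamma_x$ for $i\neq j$. By Lemma \ref{separable}, there is a retraction $\rho:K\to\Gamma_x$, where $K$ has finite index and contains none of these elements. Map $V$ to the connected bundle with holonomy $\sigma_x\circ\rho$.
\end{pf}

\subsection{Closing up strands}

In this subsection and the next, $G=B*_CA$, and we assume that \emph{$B$ has local retractions and the ping-pong property}.

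A \emph{strand} in a $B$-bundle or an $A$-bundle is a subset $E=HxC$. It is a connected $C$-bundle. If its stabilizer in $C$ is non-trivial then $E$ is finite-sheeted, and we call it \emph{closed}. Otherwise $E\cong H\times C$, and we call it \emph{open}. Define a finite-sheeted quotient of $E$ by
\[
E[d]=\begin{cases}E&\text{if $E$ is closed,}\\ E/C^d&\text{if $E$ is open.}\end{cases}
\]

\begin{lem}\label{closing}
Let $\Gamma$ be $A$ or $B$. Let $E_1,\ldots,E_r$ be distinct strands in a connected $\Gamma$-bundle $V$ with finitely generated stabilizers. For all sufficiently large $d$, there is a morphism from $V$ to a connected, finite-sheeted $\Gamma$-bundle $\bar V$ that induces an embedding of $\coprod_jE_j[d]$ in $\bar V$.
\end{lem}
\begin{pf}
By Lemma \ref{finite}, it is enough to find such a morphism to a connected bundle $V'$ that has finitely generated stabilizers but need not be finite-sheeted.

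If $\Gamma=A$ then all points of $V$ have the same stabilizer. So either every strand is closed and we take $V'=V$, or every strand is open and we take $V'=V/C^d$.

If $\Gamma=B$, fix $x\in V$, and put $L=B_x$. Write $E_j=Hxg_jC$ and $Z_j=g_jCg_j^{-1}$, so that $E_j$ is open exactly when $Z_j\cap L=1$. Apply the ping-pong property to the family of $L$-conjugates of the $Z_j$. Let $V'$ be the connected bundle with holonomy
\[
M\longrightarrow L\stackrel{\sigma_x}{\longrightarrow}H,
\]
where the first map kills $N$. This extends $\sigma_x$, so there is a morphism $V\to V'$.

If $E_j$ and $E_k$ have the same image, then $g_k\in mg_jC$ for some $m\in M$. So $mZ_jm^{-1}=Z_k$, and Lemma \ref{conjugators} gives $m\in LZ_j$. Hence $g_k\in Lg_jC$ and $j=k$. The same lemma gives
\[
M\cap Z_j=(L\cap Z_j)Z_j^{(d)}.
\]
Thus a closed $E_j$ keeps its stabilizer, and embeds. The image of an open $E_j$ has stabilizer $C^d$ and trivial holonomy, so it is $E_j/C^d$.
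\end{pf}

\subsection{Extending the action}

\begin{prop}\label{gluing}
The group $G$ has local retractions.
\end{prop}
\begin{pf}
Let $H\subset G$ be finitely generated. Write its generators as words in $A\cup B$, and let $\Sigma$ be the set of prefixes. Inside $G$, consider the $C$-bundle $H\Sigma C$, the $A$-bundle $H\Sigma A$ and the $B$-bundle $H\Sigma B$. Each has finitely many components. The stabilizers are conjugates of vertex stabilizers of $H$ in $T$, so they are finitely generated (subsection \ref{trees}).

Put $Y=\coprod_E E[d]$, where $E$ runs over the strands in $H\Sigma C$, and let $\theta:H\Sigma C\to Y$ be the quotient map. Apply Lemma \ref{closing}, with one large $d$, to every component of $H\Sigma A$ and of $H\Sigma B$. We obtain a finite-sheeted $A$-bundle $\Omega_A$ and a finite-sheeted $B$-bundle $\Omega_B$, each containing a copy of $Y$, such that $\theta$ extends to morphisms
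\[
H\Sigma A\to\Omega_A\qquad\text{and}\qquad H\Sigma B\to\Omega_B.
\]

Every component of $\Omega_A$ contains a strand of $Y$. Since $A$ is abelian, it acts on $\Omega_A$ by automorphisms of $C$-bundles. So every strand of $\Omega_A$ is isomorphic to a strand of $Y$, and hence to a strand of $\Omega_B$. Let $\Omega$ be the disjoint union of $\Omega_B$ and one further copy of $\Omega_B$ for each strand of $\Omega_A\smallsetminus Y$. Sending each of these strands into its own copy, we extend the inclusion $Y\subset\Omega_B$ to an embedding of $C$-bundles $\Omega_A\hookrightarrow\Omega$.

Let $A$ act on the image of this embedding as it does on $\Omega_A$, and on the rest of $\Omega$ through the projection $A\to C$. The actions of $A$ and $B$ on $\Omega$ commute with $H$ and agree on $C$. So $\Omega$ is a finite-sheeted $G$-bundle. The two morphisms above show that $\theta(xa)=\theta(x)a$ whenever $x,xa\in\Sigma$ and $a\in A\cup B$. By Lemma \ref{criterion}, $H$ is a virtual retract.
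\end{pf}

\subsection{Completing the induction}

\begin{thm}\label{main}
Every $\ICE$ group has local retractions and the ping-pong property.
\end{thm}
\begin{pf}
For free groups, apply Corollary \ref{Hall} and then Proposition \ref{ping-pong}. If $G=B*_CA$ and the theorem holds for $B$, apply Proposition \ref{gluing} and then Proposition \ref{ping-pong}.
\end{pf}

\begin{pfof}{Theorems \ref{A} and \ref{B}}
Local retractions pass to subgroups, so Theorem \ref{B} follows from Theorems \ref{KM} and \ref{main}. Theorem \ref{A} then follows from Lemma \ref{separable}.
\end{pfof}

\subsection{Recovering tameness}\label{tame}

Theorem 3.8 of \cite{Wilt1} concerns the cover that corresponds to $H$, and finitely many non-isomorphic, infinite-degree elevations to it of independent loops $\delta$ that generate maximal abelian subgroups. An elevation of $\delta$ is a double coset $Hg\langle\delta\rangle$. Since $\langle\delta\rangle$ is self-normalizing and the loops are independent, it is equivalently the $H$-conjugacy class of $Z=g\langle\delta\rangle g^{-1}$. Its degree is the index of $H\cap Z$ in $Z$. A given finite subcomplex embeds in the intermediate cover for $K$ provided that $K$ avoids a suitable finite set $\Phi\subset G\smallsetminus H$. With this dictionary, the four conditions in the definition of tameness \cite[Definition 3.1]{Wilt1} are the four conclusions of Theorem \ref{C}.

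\begin{pfof}{Theorem \ref{C}}
If $r=0$, use Theorem \ref{main} and Lemma \ref{separable}. Otherwise, apply the ping-pong property with $L=H$ to the family of $H$-conjugates of the $Z_i$ and of the groups $gZ_1g^{-1}$ for $g\in\Phi$. If $g\in\Phi\cap M$ then $g\in HZ_1^d$ by Lemma \ref{conjugators}. As $g\notin H$ and $H\cap Z_1=1$, this can happen for only finitely many $d$. So for large $d$ we have $\Phi\cap M=\varnothing$, and Theorem \ref{main} and Lemma \ref{separable} provide a retraction $\pi:K\to M$, with $K$ of finite index and disjoint from $\Phi$.

Suppose that $k\in K$ and $kZ_ik^{-1}=Z_j$. Since $Z_i^d$ and $Z_j^d$ lie in $M$, conjugation by $k$ and by $\pi(k)$ agree on $Z_i^d$. So $k^{-1}\pi(k)\in Z_i\cap\ker\pi$. This group is trivial, because $\pi$ is injective on $Z_i^d$. Hence $k\in M$, and $k\in HZ_i^d$ by Lemma \ref{conjugators}. It follows that $i=j$ and that $K\cap Z_i=Z_i^d$. Finally, let $\rho$ be the composite of $\pi$ with the retraction $M\to H$ that kills $N$.
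\end{pfof}

\end{document}
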